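\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\pa}{\mathfrak{pa}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\BG}{\mathrm{B}^{G}}
\newcommand{\sm}{\setminus}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Independence properties for beta models on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

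\begin{document}

\begin{abstract}
Gyotoku, Sasada and Weso\l owski attached beta laws of the first and second kind to an edge-weighted tree. They characterized these laws by the independence of all coordinates in the coordinate systems rooted at the leaves. We remove the assumption that the graph is a tree. On every connected graph, the corresponding laws are characterized by neutrality, which is a single independence condition at each vertex. No density is assumed.

We also determine exactly when independence of all coordinates gives a characterization. Each linear order of the vertices defines a coordinate system and a directed acyclic graph (DAG). A family of orders characterizes the graph beta laws if and only if, in each of the DAGs, any two parents of a vertex are joined by an edge of weight zero, and the union of the DAGs is strongly connected. We list the weighted graphs that admit such a family, and we find all solutions when strong connectivity fails. Finally, we obtain the Matsumoto--Yor tree model as a scaling limit of tree beta models, which answers a question of the same authors.
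\end{abstract}

\maketitle

\section{Introduction and Main Results}

A map of two variables is called independence preserving (IP) when it sends some pair of independent non-Dirac random variables to another such pair. The associated characterization problem asks for all pairs with this property; the theorems of Kac--Bernstein and of Lukacs are the oldest results of this type. Sasada and Uozumi \cite{SU} found that the quadrirational Yang--Baxter maps of the classes $H_{\mathrm I}^+$, $H_{\mathrm{II}}^+$ and $H_{\mathrm{III}}$ are IP. The characterization problem for the top class $H_{\mathrm I}^+$ was solved in \cite{KLPW}, and an approach through web geometry is developed in \cite{Gyo}.

In higher dimension one looks for a random vector $K$ which has independent components in several coordinate systems at once. Such models, indexed by the rooted versions of a tree, were built for the generalized inverse Gaussian (GIG) law in \cite{MW04} and for the Kummer law in \cite{PW}. The two models closest to the present work are of beta type.
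\begin{enumerate}
\item \emph{Tree beta laws.} In \cite{GSW} the graph is a tree with edge weights $q$, and each choice of a root gives a coordinate system. The tree beta laws have independent coordinates for every root \cite[Theorem 1.6]{GSW}. They are the only laws whose coordinates are independent and non-Dirac whenever the root is a leaf \cite[Theorem 1.7]{GSW}.
\item \emph{Graph Dirichlet and inverted Dirichlet laws.} In \cite{DKWZ} the graph is decomposable, all weights are zero, and each moral DAG gives a coordinate system. Independence of the coordinates for all moral DAGs characterizes these laws \cite[Theorems 5.2 and 6.6]{DKWZ}.
\end{enumerate}
So the first result restricts the graph and the second restricts the weights. We remove both restrictions and find which independence assumptions are needed.

Subsection \ref{ss:biv} recalls the bivariate theorem on which we rely, and Subsection \ref{ss:main} states the results. Section \ref{s:poly} contains the algebraic and combinatorial lemmas. The independence properties are proved in Section \ref{s:fwd} and the characterizations in Section \ref{s:conv}. Section \ref{s:lim} treats the limit to the Matsumoto--Yor model.

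\subsection{Bivariate prototypes}\label{ss:biv}
We handle both kinds of beta laws together, with the notation
\[
\begin{array}{llll}
\text{first kind:}& \eta=-1,& I=(0,1),& \theta=\beta-1;\\
\text{second kind:}& \eta=+1,& I=(0,\infty),& \theta=-\beta.
\end{array}
\]
By $\Beta(a,\beta)$ we mean the law on $I$ with density proportional to $x^{a-1}(1+\eta x)^{\theta}$. We put $I^0=I\cup\{0\}$ and
\[
\rho_q(x)=\frac{1+\eta qx}{1+\eta x}.
\]
Let $q<1$ in the first kind, and $0\le q\neq1$ in the second. Then $\rho_q$ is positive and strictly monotone on $I^0$. The following statement is contained in \cite[Propositions 1.1 and 1.2]{GSW}, where it is deduced from \cite[Theorems 1.2 and 3.2]{KLPW}. It is the only characterization theorem that we use without proof.

\begin{proposition}\label{p:biv}
Let $q$ be as above, and let $Y$, $Y'$, $X=Y'\rho_q(Y)$ and $X'=Y\rho_q(Y')$ take values in $I$. Suppose that $X,Y$ are independent and non-Dirac, and that $X',Y'$ are independent. Then $X\sim\Beta(a,\beta)$ and $X'\sim\Beta(a',\beta)$ for some $a,a',\beta$.
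\end{proposition}

\subsection{Graph beta models of the first and second kind}\label{ss:main}
Throughout, $G=(V,E)$ is a connected simple graph with $1<|V|<\infty$ and edge weights $q=(q_e)_{e\in E}$. We set $q_{v,w}=1$ for distinct non-adjacent vertices. An edge of weight $1$ is thus the same as no edge, and we exclude such edges. We write $U+v$ and $U-v$ for $U\cup\{v\}$ and $U\sm\{v\}$.

For $U\subseteq V$ let $G_U=(U,E_U)$ be the induced subgraph, and put
\[
P_U(k)=\sum_{A\subseteq U}\eta^{|A|}\,q^{E_A}k^A,\qquad q^{E_A}=\prod_{e\in E_A}q_e,\quad k^A=\prod_{v\in A}k_v .
\]
In the notation of \cite{GSW}, this is $\Delta_U$ in the first kind and $\delta_U$ in the second. Let
\[
\cD_U=\{k\in(0,\infty)^U:\ P_A(k)>0\text{ for all }A\subseteq U\},\qquad \cD=\cD_V .
\]

\begin{definition}
In the second kind, the weights are \emph{admissible} if $0\le q_e\ne1$ for all $e\in E$; then $\cD=(0,\infty)^V$. In the first kind, they are admissible if $q_e<1$ for all $e\in E$ and
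\begin{equation}\label{e:sub}
P_{A\cup B}\,P_{A\cap B}\le P_A\,P_B\quad\text{on }\cD,\qquad A,B\subseteq V.
\end{equation}
\end{definition}

Condition \eqref{e:sub} holds for all $q\in[0,1)^E$ on every graph, and for all $q\in(-\infty,1)^E$ on a tree (Lemma \ref{l:adm}). It is also necessary for neutrality of the first kind laws (Remark \ref{r:adm}). \emph{The weights are assumed admissible unless we say otherwise.}

\begin{definition}
The \emph{graph beta law} $\BG(a,\beta,q)$ has the density
\begin{equation}\label{e:dens}
f(k)=c\,P_V(k)^{\theta}\prod_{v\in V}k_v^{a_v-1}\,\mathbf 1_{\cD}(k),
\end{equation}
where $a\in\R^V$ and $\beta\in\R$ are any parameters for which this function is integrable.
\end{definition}

The range of the parameters is given in Subsection \ref{ss:const}. On trees these are the laws of \cite{GSW}, and on decomposable graphs with $q\equiv0$ they are the laws of \cite{DKWZ}. Densities given by a power of a multi-affine polynomial are also familiar in the theory of conditionally specified distributions; see \cite{ACS}.

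Let $\pi$ be a linear order $\prec$ on $V$, and let $V_v=\{u:u\prec v\}$. The largest vertex is the \emph{root} of $\pi$. The order defines a DAG, in which $v\to w$ if $\{v,w\}\in E$ and $w\prec v$. We denote the parents and children of $v$ in this DAG by $\pa^\pi(v)$ and $\ch^\pi(v)$.

\begin{definition}
For $k\in\cD$ and $v\in V$ let
\[
\psi^\pi_v(k)=\eta\Bigl(\frac{P_{V_v+v}(k)}{P_{V_v}(k)}-1\Bigr),\qquad N_v(k)=\eta\Bigl(\frac{P_{V}(k)}{P_{V-v}(k)}-1\Bigr).
\]
A $\cD$-valued random vector $K$ is \emph{neutral at $v$} if $N_v(K)$ is independent of $K_{V-v}$. The order $\pi$ is \emph{$q$-moral} if any two distinct parents of a common vertex are joined by an edge of weight zero.
\end{definition}

The map $\psi^\pi=(\psi^\pi_v)_{v\in V}$ is a triangular bijection of $\cD$ onto $I^V$ (Lemma \ref{l:bij}). If $r$ is the root of $\pi$, then $\psi^\pi_r=N_r$, so independence of the components of $\psi^\pi(K)$ implies neutrality at $r$. On a tree, the DAGs of the $q$-moral orders are the rooted trees. For $q\equiv0$ they are the moral DAGs. In these two cases Lemma \ref{l:rec} shows that $\psi^\pi$ is the map used in \cite{GSW} and \cite{DKWZ}, respectively.

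The first theorem describes the independence properties of graph beta laws.

\begin{theorem}\label{t:direct}
Let $K\sim\BG(a,\beta,q)$.
\begin{enumerate}
\item[(i)] $K$ is neutral at every vertex $v$, and $N_v(K)\sim\Beta(a_v,\beta)$.
\item[(ii)] The components of $\psi^\pi(K)$ are independent if and only if $\pi$ is $q$-moral. In that case $\psi_v^\pi(K)$ has a density proportional to
\begin{equation}\label{e:marg}
x^{a_v-1}(1+\eta x)^{\theta}\prod_{p\in\pa^\pi(v)}\Bigl(\frac{1+\eta x}{1+\eta q_{p,v}x}\Bigr)^{a_p},\qquad x\in I.
\end{equation}
\end{enumerate}
\end{theorem}

The next two theorems are the main results. The first of them holds on every connected graph, decomposable or not.

\begin{theorem}\label{t:neutral}
Let $K$ be a $\cD$-valued random vector which is neutral at every vertex, and suppose that at least one $N_v(K)$ is non-Dirac. Then $K$ has a graph beta law.

If all weights are non-negative, or if a $q$-moral order exists, it is enough to suppose that $K$ is non-Dirac.
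\end{theorem}

No vertex can be left out: if \eqref{e:dens} is multiplied by a bounded positive function of $k_u$, neutrality at all $v\ne u$ persists. For the complete graph with $q\equiv0$, Theorem \ref{t:neutral} is the classical characterization of the Dirichlet law by neutrality \cite{DR,Fab}. For decomposable graphs with $q\equiv 0$ it strengthens \cite[Theorem 6.6]{DKWZ}, since it uses only the independence of the root coordinate from the others.

For a non-empty family $\cF$ of orders, let $\vec G_\cF$ be the directed graph on $V$ formed by all arrows of all $\pi\in\cF$. We call a $\cD$-valued random vector $K$ \emph{$\cF$-independent} if $\psi^\pi(K)$ has independent components for every $\pi\in\cF$.

\begin{theorem}\label{t:family}
Let $\cF$ be a non-empty family of orders.
\begin{enumerate}
\item[(i)] The laws of the non-Dirac $\cF$-independent vectors are exactly the graph beta laws if and only if every $\pi\in\cF$ is $q$-moral and $\vec G_\cF$ is strongly connected.
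\item[(ii)] Suppose that every $\pi\in\cF$ is $q$-moral. For a strongly connected component $B$ of $\vec G_\cF$, let $L_B$ be the set of vertices outside $B$ which can be reached from $B$, and put
\[
\check k_v=\eta\Bigl(\frac{P_{L_B+v}(k)}{P_{L_B}(k)}-1\Bigr),\qquad v\in B.
\]
Then $k\mapsto(\check k_B)_B$ is a bijection of $\cD$ onto $\prod_B\cD_B$. A vector $K$ is $\cF$-independent if and only if the vectors $\check K_B$ are independent and each $\check K_B$ with $|B|\ge2$ is either Dirac or has a graph beta law on $G_B$.
\end{enumerate}
\end{theorem}

For $q$-moral orders of a tree, strong connectivity means that every leaf is the root of some $\pi\in\cF$. Hence part (i) contains \cite[Theorem 1.7]{GSW}, and it assumes only that $K$, rather than every coordinate, is non-Dirac.

For $q\equiv0$, part (i) replaces the family of all moral DAGs in \cite{DKWZ} by a necessary and sufficient condition. For example, if $V=\{1,\dots,d\}$ and $i,j$ are adjacent when $0<|i-j|\le m$, then the natural order and its reverse suffice. Earlier characterizations through restricted families of orders appear in \cite{JM,BW} for the Dirichlet law, and in \cite{MW16} for priors on contingency tables.

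We can now say exactly for which weighted graphs the theory of \cite{GSW} holds in full.

\begin{corollary}\label{c:graphs}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is decomposable, every edge of non-zero weight lies in exactly one maximal clique, and no maximal clique contains two such edges.
\item[(b)] Every vertex is the root of a $q$-moral order.
\item[(c)] There is a $\cD$-valued vector $K$ such that every vertex is the root of an order $\pi$ for which $\psi^\pi(K)$ has independent non-Dirac components.
\item[(d)] Some family of orders characterizes the graph beta laws in the sense of Theorem \ref{t:family}(i).
\end{enumerate}
\end{corollary}

Weighted trees satisfy (a), and so do decomposable graphs with $q\equiv0$. The smallest new example is a triangle with one non-zero weight. A decomposability criterion of a related flavour, for the Taylor coefficients of $1/P_V$ with $q\equiv0$, was found in \cite{RV}.

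\subsection{Future projects}
We do not classify the $\cF$-independent laws when $\cF$ contains an order which is not $q$-moral. They need not be graph beta laws, even if $\vec G_\cF$ is strongly connected. Take the second kind on the triangle $\{1,2,3\}$, with $q_{1,3}=0$ and $q_{1,2}q_{2,3}\ne0$, and the orders $1\prec2\prec3$ and $2\prec3\prec1$. The substitution $k_3'=k_3(1+q_{2,3}k_2)$ turns both maps $\psi^\pi$ into those of the triangle with $q_{2,3}$ replaced by $0$, where both orders are $q$-moral. So, for large $\beta$, the density proportional to $(1+q_{2,3}k_2)^{a_3}P_V(k)^{-\beta}\prod_v k_v^{a_v-1}$ gives an $\cF$-independent vector. It would be interesting to know whether all further solutions come from substitutions of this type.

\section{Graph polynomials $P_U$ and maps $\psi^\pi$}\label{s:poly}

Define $\cD^0_U$ as $\cD_U$, but with zero coordinates allowed, and put $\cD^0=\cD^0_V$. Then $\cD_U$ is dense in $\cD_U^0$. Since $P_U$ is multi-affine (affine in each variable), the coordinatewise product $sk$ satisfies
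\begin{equation}\label{e:mix}
P_U(sk)=\sum_{A\subseteq U}\ \prod_{u\in A}s_u\prod_{u\in U\sm A}(1-s_u)\;P_A(k).
\end{equation}
In particular, $\cD^0_U$ is stable under decreasing coordinates, and $\cD_U$ is connected. For $v\notin U$ write $q_vk=(q_{v,u}k_u)_{u\in U}$. Separating the terms which contain $k_v$ gives
\begin{equation}\label{e:field}
P_{U+v}=P_U\,(1+\eta k_vh_{v,U}),\qquad\text{where}\quad h_{v,U}(k)=\frac{P_U(q_vk)}{P_U(k)} .
\end{equation}
Thus $\psi^\pi_v=k_vh_{v,V_v}$ and $N_v=k_vh_{v,V-v}$. By telescoping,
\begin{equation}\label{e:fact}
P_V=\prod_{v\in V}(1+\eta\psi^\pi_v).
\end{equation}
None of these facts uses admissibility.

\begin{lemma}\label{l:bij}
Let $v\notin U$. Then $h_{v,U}>0$ on $\cD^0_U$, and in the first kind $h_{v,U}\ge h_{v,A}\ge1$ there for all $A\subseteq U$. Moreover,
\[
\cD^0_{U+v}=\{k:\ k_U\in\cD_U^0,\ k_vh_{v,U}(k)\in I^0\}.
\]
Consequently $\psi^\pi$ is a homeomorphism of $\cD^0$ onto $(I^0)^V$, and $\psi^\pi_v(k)=0$ exactly when $k_v=0$. The map $\log k\mapsto\log\psi^\pi(k)$ is a diffeomorphism of $\log\cD$ onto $(\log I)^V$ with Jacobian $1$.
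\end{lemma}

\begin{proof}
The first assertions are clear in the second kind. In the first kind, \eqref{e:sub} extends to $\cD^0$ by continuity. Complete $k_U\in\cD_U^0$ to a point of $\cD^0$ by a small $k_v>0$ and zeros elsewhere. Then \eqref{e:sub} for the sets $U$ and $A+v$ reads $h_{v,A}\le h_{v,U}$. Also $h_{v,\varnothing}=1$. Hence all the inequalities $P_{A+v}>0$, $A\subseteq U$, follow from $k_vh_{v,U}<1$, which gives the description of $\cD^0_{U+v}$.

The remaining assertions follow by adding the vertices one at a time in increasing order. The Jacobian matrix is triangular with unit diagonal.
\end{proof}

Write $\rho_{v,w}=\rho_{q_{v,w}}$. The next lemma unifies the recursions of \cite{GSW} and \cite{DKWZ}.

\begin{lemma}\label{l:rec}
For any graph, any real weights and any $q$-moral order $\pi$, we have the identities of rational functions
\begin{equation}\label{e:rec}
\psi^\pi_v(k)=k_v\prod_{w\in\ch^\pi(v)}\rho_{v,w}\bigl(\psi^\pi_w(k)\bigr),\qquad v\in V.
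\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the smallest vertex, so that $\psi_z^\pi=k_z$. All neighbours of $z$ are its parents. Hence a set $A\subseteq V-z$ with $q^{E_A}\neq0$ contains at most one neighbour of $z$. For such a set,
\[
1+\eta k_z\prod_{u\in A}q_{u,z}=(1+\eta k_z)\prod_{u\in A}\rho_{u,z}(k_z).
\]
Grouping the terms $A$ and $A+z$, we get $P_{U+z}(k)=(1+\eta k_z)P_U(k')$ for all $U\subseteq V-z$, where $k'_u=k_u\rho_{u,z}(k_z)$. So the coordinates $\psi^\pi_v(k)$, $v\ne z$, are the coordinates of $k'$ for the graph $G_{V-z}$ with the induced order. That order is $q$-moral, and induction on $|V|$ ends the proof.
\end{proof}

For $q\in[0,1)^E$, the positivity property in the next proof is the alternating sign property of the repulsive lattice gas; see Scott and Sokal \cite{SS}.

\begin{lemma}\label{l:adm}
In the first kind, suppose that $q\in[0,1)^E$, or that $q\in(-\infty,1)^E$ and a $q$-moral order exists. Then $q$ is admissible. In these cases, and always in the second kind, the map $k\mapsto(N_v(k))_{v\in V}$ is injective on $\cD$.
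\end{lemma}

\begin{proof}
By \eqref{e:field}, $k_v\partial_v\log P_V=\eta N_v/(1+\eta N_v)$. In the second kind, $t\mapsto\log P_V(e^t)$ is the log-Laplace transform of a positive measure which charges $0$ and all unit vectors. It is therefore strictly convex, and its gradient is injective.

Consider the first kind. Call a function \emph{positive} if on $\cD$ it is the sum of a power series in $k$ with non-negative coefficients. If $g$ is positive and $g<1$, then $1/(1-g)$ and $-\log(1-g)$ are positive. Note that $k_uh_{u,A}<1$ on $\cD$, by \eqref{e:field}.

If $\pi$ is $q$-moral, then \eqref{e:rec} and $\rho_q(x)=1+(1-q)x/(1-x)$ show recursively that every $\psi^\pi_v$ is positive. If $q\in[0,1)^E$, we show by induction on $|U|$ that $h_{v,U}$ is positive. By \eqref{e:mix}, it is a convex combination of the ratios $P_A/P_U$, $A\subseteq U$. Each such ratio is a product of factors $1/(1-k_uh_{u,A'})$ with $|A'|<|U|$, and these are positive by induction. So in this case too the $\psi^\pi_v$ are positive, for any $\pi$.

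In both cases \eqref{e:fact} gives $-\log P_V=\sum_nc_nk^n$ on $\cD$, with $c_n\ge0$ and linear part $\sum_vk_v$. The series for $-\log P_A$ consists of the terms with $n$ supported in $A$, and \eqref{e:sub} follows. Finally, let $m_v=N_v/(1-N_v)=\sum_n n_vc_nk^n$. For $k\ne\tilde k$ in $\cD$,
\[
\sum_v\bigl(m_v(k)-m_v(\tilde k)\bigr)\log\frac{k_v}{\tilde k_v}=\sum_nc_n\,(k^n-\tilde k^n)\log\frac{k^n}{\tilde k^n}>0 ,
\]
which proves injectivity.
\end{proof}

For distinct $v,w\notin U$ write
\[
P_{U+v+w}=p_{00}+\eta k_vp_{10}+\eta k_wp_{01}+k_vk_wp_{11},\qquad R_{v,w|U}=p_{00}p_{11}-p_{10}p_{01}.
\]
Here $p_{00}=P_U(k)$, $p_{10}=P_U(q_vk)$, $p_{01}=P_U(q_wk)$ and $p_{11}=q_{v,w}P_U(q_vq_wk)$. The polynomial $R_{v,w|U}$ depends only on $k_U$, is symmetric in $v,w$, and equals $q_{v,w}-1$ at the origin. Direct computation gives
\begin{equation}\label{e:der}
h_{v,U+w}=\frac{p_{10}+\eta k_wp_{11}}{p_{00}+\eta k_wp_{01}},\qquad \partial_wh_{v,U+w}=\frac{\eta R_{v,w|U}}{P_{U+w}^2}.
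\end{equation}
In the first kind, the inequality $h_{v,U+w}\ge h_{v,U}$ therefore shows that $R_{v,w|U}\le0$ on $\cD_U$. In particular, the functions $h_{v,U}$ are then non-decreasing in each variable. We abbreviate $R_{v,w}=R_{v,w|V\sm\{v,w\}}$.

\begin{lemma}\label{l:R}
\leavevmode
\begin{enumerate}
\item[(i)] If $v$ and $w$ are connected in $G_{U+v+w}$, then $R_{v,w|U}$ is not the zero polynomial.
\item[(ii)] If $v\notin U$ has a neighbour in $U$, then $h_{v,U}$ has no critical point in $\cD_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a shortest path $v=u_0,\dots,u_m=w$ in $G_{U+v+w}$, and set the variables off this path to zero. The path has no chords, so the matrix $(p_{ij})$ equals $T_1D_1T_2\cdots D_{m-1}T_m$, where
\[
T_i=\begin{pmatrix}1&1\\1&q_{u_{i-1},u_i}\end{pmatrix},\qquad D_i=\begin{pmatrix}1&0\\0&\eta k_{u_i}\end{pmatrix}.
\]
Its determinant is a non-zero monomial.

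(ii) Put $h=h_{v,U}$, and suppose that $k^*\in\cD_U$ is a critical point.

In the second kind, let $m_u=k_u\partial_u\log P_U$. Then $m_u(q_vk^*)=m_u(k^*)>0$ for all $u\in U$. This forces $q_vk^*\in(0,\infty)^U$. The strict convexity used in Lemma \ref{l:adm} now gives $q_vk^*=k^*$, so $v$ has no neighbour in $U$, a contradiction.

In the first kind, $h$ is not constant, because $\partial_uh(0)=1-q_{v,u}$. So $F=P_U\,(h-h(k^*))$ is a non-zero multi-affine polynomial. Let $F_d$ be the lowest non-zero homogeneous part of $y\mapsto F(k^*+y)$. Since $k^*$ is critical, $d\ge2$. For each $u\in U$,
\[
0\le\partial_uh(k^*+y)=\frac{\partial_uF_d(y)}{P_U(k^*)}+O(|y|^d),
\]
and hence $\partial_uF_d\ge0$ on $\R^U$. But $\partial_uF_d$ is multi-affine and has no constant term, so its average over all sign changes of $y$ is zero. Thus $\partial_uF_d=0$ for all $u$, a contradiction.
\end{proof}

\subsection{Changing the order}
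In this subsection $\cF$ is a family of $q$-moral orders such that $\vec G_\cF$ is strongly connected. The first lemma is a form of the fact that interventional essential graphs are chain graphs \cite{HB}; we include a short proof.

\begin{lemma}\label{l:cut}
If $\varnothing\neq S\subsetneq V$, then some edge between $S$ and $V\sm S$ is oriented in opposite ways by two members of $\cF$.
\end{lemma}

\begin{proof}
Call the edges between $S$ and $V\sm S$ cut edges, and suppose that all members of $\cF$ orient them alike. Let $W^\pi$ be the set of endpoints of directed paths of $\pi$ whose first arrow is a cut edge. This set is non-empty, it omits the root of $\pi$, and no arrow of $\pi$ leaves it.

For $w\in W^\pi$, take a shortest such path $u_0\to\dots\to u_m=w$. By minimality, $u_1,\dots,u_m$ all lie on the side opposite to $u_0$. The path has no chord, since a chord would point forward and give a shorter path of the same type. Let $\sigma\in\cF$. Then $u_0\to u_1$ in $\sigma$. If $u_{i-1}\to u_i$ in $\sigma$, then also $u_i\to u_{i+1}$, as otherwise $u_i$ would have two non-adjacent parents. So $w\in W^\sigma$.

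Thus $W^\pi$ does not depend on $\pi$, and no arrow of $\vec G_\cF$ leaves it. This contradicts strong connectivity.
\end{proof}

For $\pi\in\cF$ and $x=\psi^\pi(k)$, Lemma \ref{l:rec} gives
\begin{equation}\label{e:inv}
k_v=x_v\prod_{w\in\ch^\pi(v)}\rho_{v,w}(x_w)^{-1}.
\end{equation}
So a change of $x_v$ alone, within $I^V$, changes exactly the coordinates $k_u$ with $u\in\pa^\pi(v)+v$.

\begin{lemma}\label{l:two}
There are no points $k,k'\in\cD$ such that, for every $\pi\in\cF$, the vectors $\psi^\pi(k)$ and $\psi^\pi(k')$ differ in exactly one coordinate.
\end{lemma}

\begin{proof}
Suppose that such points exist, and call that coordinate $v_\pi$. Then $\pa^\pi(v_\pi)+v_\pi=\{u:k_u\ne k'_u\}$ for all $\pi\in\cF$. If $v_\pi=v$ for all $\pi$, then $\pa^\pi(v)$ does not depend on $\pi$, contrary to Lemma \ref{l:cut} with $S=\{v\}$.

So there are $\pi,\sigma\in\cF$ with $v=v_\pi\neq v_\sigma=w$. Then $w\to v$ in $\pi$ and $v\to w$ in $\sigma$. Let $x,x'$ be the values of $\psi^\pi_v$ at $k,k'$, and let $y,y'$ be those of $\psi^\sigma_w$. Put $\rho=\rho_{v,w}$. We compute the ratios $k_v'/k_v$, $k'_w/k_w$ and $P_V(k')/P_V(k)$ in both coordinate systems, using \eqref{e:inv} and \eqref{e:fact}:
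\[
\frac{x'}{x}=\frac{\rho(y)}{\rho(y')},\qquad \frac{y'}{y}=\frac{\rho(x)}{\rho(x')},\qquad \frac{1+\eta x'}{1+\eta x}=\frac{1+\eta y'}{1+\eta y}.
\]
In the first kind $\rho$ is increasing. The second equality then says that $x'-x$ and $y'-y$ have opposite signs, while the third says that they have the same sign. In the second kind $|d\log\rho(x)/d\log x|<1$. The first two equalities then give $|\log(x'/x)|<|\log(y'/y)|<|\log(x'/x)|$. Both cases are impossible.
\end{proof}

The next lemma will be applied to the support of $K$. It rules out all degenerate solutions.

\begin{lemma}\label{l:dense}
Let $\Sigma\subseteq\cD$ have at least two points, and suppose that $\psi^\pi(\Sigma)=\prod_v\Sigma_v^\pi$ is a Cartesian product for every $\pi\in\cF$. Then all the sets $\Sigma^\pi_v$ are infinite, and no non-zero polynomial vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of common zeros in $\cD^0$ of all polynomials which vanish on $\Sigma$. The map $\psi^\pi$ and its inverse \eqref{e:inv} are rational, with denominators that do not vanish on $\cD^0$ and on $(I^0)^V$. Hence $\psi^\pi(Z)$ is the analogous closure of $\psi^\pi(\Sigma)$ in $(I^0)^V$. That is, $\psi^\pi(Z)=\prod_vZ_v^\pi$, where $Z^\pi_v=\Sigma_v^\pi\subset I$ if this set is finite, and $Z_v^\pi=I^0$ otherwise.

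By Lemma \ref{l:bij}, $Z_v^\pi=I^0$ if and only if $k_v$ vanishes somewhere on $Z$. So the set $T$ of such vertices does not depend on $\pi$. If $T=V$, then $Z=\cD^0$ and the lemma follows. We exclude the two other cases.

Suppose that $\varnothing\ne T\ne V$. Take $w\in T$ and $s\notin T$, and consider the part of $Z$ where $k_u=0$ for all $u\in T-w$. There $x_w$ ranges over $I^0$, and all the other coordinates of $x=\psi^\pi(k)$ take finitely many values. By \eqref{e:inv}, $k_s$ takes infinitely many values there if and only if $s\to w$ in $\pi$. So the edges between $T$ and $V\sm T$ are oriented alike by all $\pi\in\cF$, contrary to Lemma \ref{l:cut}.

Suppose that $T=\varnothing$, so that $\Sigma$ is finite. Choose a linear form $\ell$ whose maximum over the convex hull of $\log\Sigma$ is attained exactly on a one-dimensional face. Let $\Sigma'\subseteq\Sigma$ be the set where $\ell(\log k)$ is maximal. Then $\Sigma'$ has at least two points, and $\log\Sigma'$ lies on a line.

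By \eqref{e:inv}, $\ell(\log k)$ is a sum of functions of single coordinates $x_v$. Therefore $\psi^\pi(\Sigma')$ is again a Cartesian product, for every $\pi\in\cF$. A change of $x_v$ alone moves $\log k$ by a vector with support $\pa^\pi(v)+v$, and these supports are distinct for distinct $v$. As $\log\Sigma'$ lies on a line, only one factor of $\psi^\pi(\Sigma')$ has more than one point. Any two points of $\Sigma'$ now contradict Lemma \ref{l:two}.
\end{proof}

\section{Forward direction: graph beta laws imply independence}\label{s:fwd}

\subsection{Proof of Theorem \ref{t:direct}}
(i) Put $h=h_{v,V-v}(K)$. By \eqref{e:field} and Lemma \ref{l:bij}, the conditional density of $K_v$ given $K_{V-v}$ is proportional to $k_v^{a_v-1}(1+\eta k_vh)^\theta$ on $\{k_vh\in I\}$. So the conditional law of $N_v(K)=K_vh$ is $\Beta(a_v,\beta)$. In particular, all $a_v$ are positive.

(ii) By \eqref{e:fact} and Lemma \ref{l:bij}, the vector $\psi^\pi(K)$ has on $I^V$ the density
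\begin{equation}\label{e:densx}
c\,e^{-\Lambda(x)}\prod_{v\in V}x_v^{a_v-1}(1+\eta x_v)^\theta,\qquad \Lambda(x)=\sum_{v\in V}a_v\log h_{v,V_v}(k),
\end{equation}
where $k=(\psi^\pi)^{-1}(x)$. If $\pi$ is $q$-moral, then $h_{v,V_v}=\prod_{w\in\ch^\pi(v)}\rho_{v,w}(x_w)$, and \eqref{e:densx} is the product of the functions \eqref{e:marg}.

Conversely, suppose that the components are independent. The function $\Lambda$ is continuous on $(I^0)^V$, so it is a sum of functions of single coordinates on this whole set. Fix an arrow $u\to z$. Let $x_z=x$ and $x_u=y$, and let all the other coordinates vanish. Then $k_z=x$, $k_u=y/\rho_{u,z}(x)$, and the other $k_v$ vanish. For $v\preceq u$, the value of $h_{v,V_v}$ does not depend on $y$. For $v\succ u$,
\[
h_{v,V_v}=\rho_{v,z}(x)\,\frac{1+\eta yQ_v(x)}{1+\eta y},\qquad Q_v(x)=q_{u,v}\,\frac{(1+\eta x)(1+\eta q_{u,z}q_{v,z}x)}{(1+\eta q_{u,z}x)(1+\eta q_{v,z}x)} .
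\]
It follows that $\sum_{v\succ u}a_v\log(1+\eta yQ_v(x))$ is a function of $x$ plus a function of $y$. It vanishes at $y=0$, so it does not depend on $x$.

Expanding in $y$, we see that the positive measure with masses $a_v$ at the points $Q_v(x)$, $v\succ u$, has moments which do not depend on $x$. So this measure does not depend on $x$. Each continuous function $Q_v$ thus takes finitely many values, and is constant. Therefore
\[
0=Q_v'(0)=\eta\,q_{u,v}(1-q_{u,z})(1-q_{v,z}).
\]
If $v\succ u$ is another parent of $z$, this gives $q_{u,v}=0$. Hence $\pi$ is $q$-moral. \qed

\begin{remark}\label{r:adm}
Condition \eqref{e:sub} cannot be weakened. Take any $q\in(-\infty,1)^E$, and suppose that a first kind law \eqref{e:dens} is neutral at every vertex. Given $K_{V-v}$, the variable $K_v$ ranges over $(0,1/H)$, where $H=\max_{A\subseteq V-v}h_{v,A}\ge1$. The conditional support of $N_v(K)$ is thus the segment with endpoints $0$ and $h_{v,V-v}/H$. By neutrality this continuous ratio is constant, and its limit at the origin is $1$. So $h_{v,A}\le h_{v,V-v}$ on $\cD_{V-v}$. Letting the coordinates outside $U$ tend to zero, we get $h_{v,A}\le h_{v,U}$ for $A\subseteq U\subseteq V-v$. This says that $P_{U+v}/P_U\le P_{A+v}/P_A$, which is equivalent to \eqref{e:sub}.
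\end{remark}

\subsection{Normalizing constants}\label{ss:const}
In the first kind, \eqref{e:dens} is integrable exactly when $\beta>0$ and all $a_v>0$. Necessity follows from the conditional densities in the proof of Theorem \ref{t:direct}(i), and sufficiency from $\Lambda\ge0$ in \eqref{e:densx}.

In the second kind, $P_V(e^t)$ is comparable to the maximum of $\exp\langle\mathbf 1_U,t\rangle$ over the sets $U$ with $q^{E_U}\ne0$. So \eqref{e:dens} is integrable exactly when $\beta>0$ and $a/\beta$ lies in the interior of the convex hull of these vectors $\mathbf 1_U$.

When a $q$-moral order exists, the constant can be expressed through the Lauricella function
\[
F_D\bigl(\alpha;(b_p);\gamma;(z_p)\bigr)=\frac{\Gamma(\gamma)}{\Gamma(\alpha)\Gamma(\gamma-\alpha)}\int_0^1u^{\alpha-1}(1-u)^{\gamma-\alpha-1}\prod_p(1-z_pu)^{-b_p}\,du .
\]

\begin{corollary}
Let $\pi$ be $q$-moral, let $p$ run over $\pa^\pi(v)$, and put $\gamma_v=\beta+a_v+\sum_pa_p$. In the first and the second kind, respectively, $1/c$ equals
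\begin{gather*}
\prod_{v\in V}\frac{\Gamma(a_v)\Gamma(\gamma_v-a_v)}{\Gamma(\gamma_v)}\,F_D\bigl(a_v;(a_p);\gamma_v;(q_{p,v})\bigr),\\
\prod_{v\in V}\frac{\Gamma(a_v)\Gamma(\beta-a_v)}{\Gamma(\beta)}\,F_D\bigl(a_v;(a_p);\beta;(1-q_{p,v})\bigr).
\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{e:densx}, $1/c$ is the product of the integrals of the functions \eqref{e:marg}. In the second kind, substitute $u=x/(1+x)$.
\end{proof}

\section{Converse direction: independence implies graph beta laws}\label{s:conv}

Let $K$ be a $\cD$-valued random vector, and let $\Sigma$ be its support in $\cD$. We begin by applying the bivariate theorem conditionally.

\begin{lemma}\label{l:pair}
Suppose that $K$ is neutral at two distinct vertices $v$ and $w$, that $N_v(K)$ and $N_w(K)$ are non-Dirac, and that $R_{v,w}$ does not vanish identically on $\Sigma$. Then $N_v(K)\sim\Beta(a_v,\beta)$ and $N_w(K)\sim\Beta(a_w,\beta)$ for some $a_v,a_w,\beta$.
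\end{lemma}

\begin{proof}
Let $U=V\sm\{v,w\}$, and put
\[
Y=K_vh_{v,U}(K),\qquad Y'=K_wh_{w,U}(K),\qquad Q=\frac{p_{00}p_{11}}{p_{10}p_{01}}(K_U).
\]
The variables $Y$ and $Y'$ take values in $I$. By \eqref{e:der}, $N_w(K)=Y'\rho_Q(Y)$ and $N_v(K)=Y\rho_Q(Y')$. We have $Q\le1$ in the first kind and $Q\ge0$ in the second. By the assumption on $R_{v,w}$, the event $Q\neq1$ has positive probability.

Under the conditional law given almost any value of $K_U$, the variables $N_v(K)$ and $N_w(K)$ keep their unconditional laws, $N_w(K)$ is independent of $Y$, and $N_v(K)$ is independent of $Y'$. Fix such a value with $Q\ne1$. Then $Y=N_v(K)/\rho_Q(Y')$ is a ratio of independent positive variables with a non-Dirac numerator, so it is non-Dirac. Proposition \ref{p:biv} now applies.
\end{proof}

As $K$ is not assumed to have a density, we take derivatives in the sense of distributions. Given $\theta\in\R$, let $\nu$ be the image of the measure $P_V(k)^{-\theta}\,\mathbb P(K\in dk)$ under $t=\log k$. It is a Radon measure on the connected open set $\log\cD$. Call a vertex $v$ \emph{$\theta$-regular} if
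\[
\partial_{t_v}\nu=a_v\nu\qquad\text{for some }a_v\in\R.
\]

\begin{lemma}\label{l:reg}
If $K$ is neutral at $v$ and $N_v(K)\sim\Beta(a_v,\beta)$, then $v$ is $\theta$-regular for the $\theta$ corresponding to $\beta$. If all vertices are $\theta$-regular with the same $\theta$, then $K$ has a graph beta law.
\end{lemma}

\begin{proof}
In the first case, the conditional density of $\log K_v$ given $K_{V-v}$ equals $e^{a_vt_v}P_V^\theta$ times a continuous function of $k_{V-v}$, on the whole fibre of $\log\cD$. So $\nu$ is the restriction to $\log\cD$ of the product of $e^{a_vt_v}dt_v$ and a Radon measure in the other variables. This gives regularity.

In the second case, $e^{-\langle a,t\rangle}\nu$ has zero gradient on a connected open set. It is therefore a multiple of Lebesgue measure, which is \eqref{e:dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neutral}]
Let $T$ be the set of vertices $v$ for which $N_v(K)$ is non-Dirac, and let $S=V\sm T$. By assumption $T\ne\varnothing$. The last sentence of the theorem reduces to this case by the injectivity in Lemma \ref{l:adm}.

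The map $k\mapsto(N_v(k),k_{V-v})$ is a homeomorphism of $\cD$ onto $I\times\cD_{V-v}$. By neutrality, it takes $\Sigma$ to the product of the supports of $N_v(K)$ and $K_{V-v}$. So for $v\in T$, the line in direction $v$ through any point of $\Sigma$ contains a second point of $\Sigma$. For $s\in S$, the function $N_s$ has the same value at these two points. By \eqref{e:der}, its derivative along the line has the sign of $\eta R_{v,s}$, which is constant on the line. Hence
\begin{equation}\label{e:TS}
R_{v,s}=0\quad\text{on }\Sigma,\qquad v\in T,\ s\in S.
\end{equation}

Let $v\in T$ and $k\in\Sigma$. By Lemma \ref{l:R}(ii) and \eqref{e:der}, there is a vertex $w$ with $R_{v,w}(k)\neq0$. By \eqref{e:TS}, $w\in T$. Lemma \ref{l:pair} shows that $N_v(K)$ has a beta law, so its support is all of $I$. Consequently, a point of $\Sigma$ stays in $\Sigma$ when its coordinates in $T$ are decreased to arbitrary positive values.

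Suppose that $S\ne\varnothing$, and choose $v\in T$ with a neighbour in $S$. Start from $k\in\Sigma$ and let $k_T\to0$ in \eqref{e:TS}. We obtain $R_{v,s|S-s}(k)=0$ for all $s\in S$. So $k_S$ is a critical point of $h_{v,S}$, contrary to Lemma \ref{l:R}(ii).

Thus $T=V$, and $\Sigma$ contains points arbitrarily close to the origin. For an edge $\{v,w\}$ we have $R_{v,w}(0)=q_{v,w}-1\ne0$. So Lemma \ref{l:pair} shows that the beta laws of $N_v(K)$ and $N_w(K)$ have the same parameter $\beta$. As $G$ is connected, $\beta$ is common to all vertices, and Lemma \ref{l:reg} completes the proof.
\end{proof}

In Theorem \ref{t:family}, neutrality may be available at only two vertices. The next lemma spreads regularity to the others, against the direction of the arrows.

\begin{lemma}\label{l:spread}
Let $\pi$ be $q$-moral, and suppose that $\psi^\pi(K)$ has independent components and that no non-zero polynomial vanishes on $\Sigma$. If a vertex $s$ is $\theta$-regular, then so are all its ancestors in the DAG of $\pi$.
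\end{lemma}

\begin{proof}
Let $A$ consist of $s$ and its ancestors. Suppose that some vertex of $A$ is not $\theta$-regular, and let $w$ be the largest one. Put $A^+=\{u\in A:u\succ w\}$ and
\[
\nu^*=\exp\Bigl(-\sum_{u\in A^++s}a_ut_u\Bigr)\,\nu .
\]
Then $\partial_{t_u}\nu^*=0$ for all $u\in A^++s$.

We pass to the coordinates $\xi=\log\psi^\pi(e^t)$, and keep the same symbols for the transported measures. By \eqref{e:fact} and \eqref{e:inv}, $P_V$ and every $k_u$ are products of smooth positive functions of single coordinates $\xi_v$. By independence, $\nu^*=\bigotimes_v\nu_v$ is therefore a product of Radon measures. Its support corresponds to $\Sigma$.

The change of variables has Jacobian $1$, so the chain rule for distributions reads
\begin{equation}\label{e:chain}
\partial_{t_v}\nu^*=\sum_{u}c_{u,v}\,\partial_{\xi_u}\nu^*,\qquad c_{u,v}=\frac{\partial\xi_u}{\partial t_v}.
\end{equation}
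Here $c_{v,v}=1$. For $u\ne v$, the coefficient $c_{u,v}$ depends only on $(\xi_z)_{z\prec u}$, and by \eqref{e:rec} it vanishes unless $u$ is an ancestor of $v$.

All ancestors of the vertices of $A^++w$ lie in $A^+$. Apply \eqref{e:chain} to the vertices $v\in A^+$ in decreasing order. This gives $\partial_{\xi_v}\nu^*=0$ for all $v\in A^+$. Then \eqref{e:chain} for $v=w$ gives
\begin{equation}\label{e:same}
\partial_{t_w}\nu^*=\partial_{\xi_w}\nu^* .
\end{equation}
Now take $v=s$ in \eqref{e:chain}, and let $\mu=\bigotimes_{u\neq w}\nu_u$. The terms with $u\succ w$ vanish, and the remaining coefficients do not depend on $\xi_w$. So
\begin{equation}\label{e:tensor}
\nu_w'\otimes(c_{w,s}\,\mu)+\nu_w\otimes\sum_{u\prec w}c_{u,s}\,\partial_{\xi_u}\mu=0 .
\end{equation}

By \eqref{e:der}, $c_{w,s}$ is a nowhere vanishing multiple of $R_{w,s|V_w-s}$. A directed path from $w$ to $s$ lies in $V_w+w$, so this polynomial is non-zero by Lemma \ref{l:R}(i). It therefore does not vanish identically on $\Sigma$, and the measure $c_{w,s}\,\mu$ is non-zero. Pair \eqref{e:tensor} with a test function of $(\xi_u)_{u\ne w}$ which this measure does not annihilate. We obtain $\nu_w'=a_w\nu_w$ for a constant $a_w$.

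By \eqref{e:same}, $\partial_{t_w}\nu^*=a_w\nu^*$. Since $\nu^*$ and $\nu$ differ by a factor which does not depend on $t_w$, the vertex $w$ is $\theta$-regular. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:family}(i)]
Suppose that all orders in $\cF$ are $q$-moral and that $\vec G_\cF$ is strongly connected. Graph beta vectors are $\cF$-independent by Theorem \ref{t:direct}.

Conversely, let $K$ be non-Dirac and $\cF$-independent. Then each $\psi^\pi(\Sigma)$ is the product of the supports of the components. By Lemma \ref{l:dense}, all components are non-Dirac and no non-zero polynomial vanishes on $\Sigma$.

Let $r$ be the root of some member of $\cF$. By strong connectivity, $r$ has a parent in another member, whose root $r'$ is thus different from $r$. The vector $K$ is neutral at $r$ and $r'$, and $R_{r,r'}$ is a non-zero polynomial by Lemma \ref{l:R}(i). By Lemmas \ref{l:pair} and \ref{l:reg}, $r$ is $\theta$-regular for some $\theta$. By Lemma \ref{l:spread}, no arrow of $\vec G_\cF$ enters the set of $\theta$-regular vertices from outside. So this set is $V$, and $K$ has a graph beta law by Lemma \ref{l:reg}.

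It remains to show that both conditions are necessary. For $q$-morality this is Theorem \ref{t:direct}(ii). Suppose that the orders are $q$-moral but $\vec G_\cF$ is not strongly connected. Then there is a set $\varnothing\ne W\subsetneq V$ which no arrow leaves. By \eqref{e:rec} and \eqref{e:fact}, applied to $G_W$, we have $P_W=\prod_{v\in W}(1+\eta\psi^\pi_v)$ for every $\pi\in\cF$. Multiplying \eqref{e:dens} by $P_W^{-\eta}\le1$ and normalizing, we thus get the density of an $\cF$-independent vector.

If this were a graph beta density, then $P_W^{-\eta}=C P_V^{\,b}\prod_vk_v^{b_v}$ on $\cD$ for some constants. Letting $k_v\to0$ gives $b_v=0$. Restriction to the axis of a vertex outside $W$ then gives $b=0$. So $P_W$ would be constant, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:family}(ii)]
Fix $\pi\in\cF$, a component $B$ and $v\in B$. Put $x=\psi^\pi(k)$. No arrow of $\vec G_\cF$ leaves $L_B$. Hence the neighbours of $v$ in $L_B$ are exactly its children outside $B$.

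Apply \eqref{e:rec} to $G_{L_B}$ and to $G_{L_B+v}$, with the induced orders. In both graphs, the coordinates at the vertices $w\in L_B$ are the $x_w$. Comparing the two factorizations \eqref{e:fact}, we get
\[
\check k_v=k_v\prod_{w\in\ch^\pi(v)\sm B}\rho_{v,w}(x_w)=x_v\prod_{w\in\ch^\pi(v)\cap B}\rho_{v,w}(x_w)^{-1}.
\]
By \eqref{e:inv}, this means that $\check k_B\in\cD_B$, and that $x_B$ is the coordinate vector of $\check k_B$ for the graph $G_B$ with the order induced by $\pi$.

This proves that $k\mapsto(\check k_B)_B$ is a bijection. It also shows that $K$ is $\cF$-independent if and only if the vectors $\check K_B$ are independent and each of them is $\cF|_B$-independent, where $\cF|_B$ is the family of induced orders. For $|B|=1$ the last condition is empty. For $|B|\ge2$, the graph $G_B$ is connected, its weights are admissible, and $\cF|_B$ is a family of $q$-moral orders whose union is strongly connected. So part (i) applies.
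\end{proof}

\begin{proof}[Proof of Corollary \ref{c:graphs}]
(b)$\Rightarrow$(c) follows from Theorem \ref{t:direct}. If (c) holds, then $K$ is neutral at every vertex, so it has a graph beta law by Theorem \ref{t:neutral}. The orders in (c) are then $q$-moral by Theorem \ref{t:direct}, which gives (b).

(b)$\Rightarrow$(d). In a $q$-moral order, a shortest path from the root to any vertex is directed away from the root, as in the proof of Lemma \ref{l:cut}. So the union of all $q$-moral orders is strongly connected, and Theorem \ref{t:family}(i) applies.

(d)$\Rightarrow$(a). By Theorem \ref{t:family}(i), there is a family $\cF$ of $q$-moral orders with $\vec G_\cF$ strongly connected. Their DAGs are moral, so $G$ is decomposable. Let $\pi\in\cF$, and let $u\to z$ be an arrow with $q_{u,z}\ne0$. The vertices $u$ and $z$ have no common child, so all their common neighbours are parents of $z$. Hence $\pa^\pi(z)+z$ is the only maximal clique containing this edge.

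Suppose that a maximal clique $M$ contains two edges of non-zero weight. By the above, for every $\pi\in\cF$ both edges contain the smallest vertex of $M$. This vertex is therefore their common endpoint $z$, and $\pa^\pi(z)=M-z$ for every $\pi\in\cF$. This contradicts Lemma \ref{l:cut} with $S=\{z\}$.

(a)$\Rightarrow$(b). Fix $r\in V$. As $G$ is decomposable, its maximal cliques have a perfect ordering $M_1,\dots,M_n$ with $r\in M_1$; see \cite{Lau}. This means that for $j>1$ the set $S_j=M_j\cap(M_1\cup\dots\cup M_{j-1})$ lies in an earlier clique. Put $S_1=\{r\}$. By (a), no $S_j$ contains an edge of non-zero weight. So we can choose $z_j\in M_j\sm S_j$ such that all edges inside $M_j-z_j$ have weight zero.

List the vertices in decreasing order as follows: first $r$, then the groups $M_1\sm S_1,\dots,M_n\sm S_n$, with $z_j$ last in the $j$-th group. The parents of a vertex of the $j$-th group all lie in $M_j-z_j$. So this order is $q$-moral, and its root is $r$.
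\end{proof}

\section{Tree-GIG model as a scaling limit of tree-$\Beta_{\mathrm I}$ models}\label{s:lim}

In \cite{GSW} the tree-Kummer law is obtained as a limit of second kind tree beta laws, and the existence of a similar limit leading to the Matsumoto--Yor tree model is left open. Such a limit exists in the first kind, near the corner $k=\mathbf 1$ of the cube.

Let $G$ be a tree, and let $C$ be the symmetric matrix with entries $b_{v,w}\ne0$ on the edges and zeros elsewhere. For $a\in(0,\infty)^V$ and $\beta>0$, the tree-GIG law of \cite{MW04} has a density proportional to
\begin{equation}\label{e:gig}
\det\bigl(C+\operatorname{diag}(z)\bigr)^{\beta-1}e^{-\langle a,z\rangle}
\end{equation}
on the set where $C+\operatorname{diag}(z)$ is positive definite.

\begin{theorem}
Let $K^{(\varepsilon)}$ have the first kind law $\BG(a/\varepsilon,\beta,q^{(\varepsilon)})$, where $q_e^{(\varepsilon)}=1-\varepsilon^2b_e^2$. As $\varepsilon\downarrow0$, the vector $(\mathbf 1-K^{(\varepsilon)})/\varepsilon$ converges in distribution to the tree-GIG law \eqref{e:gig}.
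\end{theorem}

\begin{proof}
Fix a $q$-moral order $\pi$, that is, a rooting of the tree. Put $Y_v^{(\varepsilon)}=(1-\psi^\pi_v(K^{(\varepsilon)}))/\varepsilon$. For every edge $e$,
\[
\rho_{q_e^{(\varepsilon)}}(1-\varepsilon y)=1+\varepsilon b_e^2\,\frac{1-\varepsilon y}{y}.
\]
By Theorem \ref{t:direct}, the variables $Y^{(\varepsilon)}_v$ are independent, with densities proportional to
\[
y^{\beta-1}(1-\varepsilon y)^{a_v/\varepsilon-1}\Bigl(1+\varepsilon b_{p,v}^2\frac{1-\varepsilon y}{y}\Bigr)^{-a_p/\varepsilon},\qquad 0<y<1/\varepsilon .
\]
Here $p$ is the parent of $v$, and the last factor is absent at the root. For $\varepsilon<a_v/2$ this function is at most $y^{\beta-1}e^{-a_vy/2}$. It converges pointwise to $y^{\beta-1}\exp(-a_vy-a_pb_{p,v}^2/y)$. So $Y^{(\varepsilon)}$ converges in distribution to a vector $Y$ with independent components and these limiting densities.

By \eqref{e:inv}, $(\mathbf 1-K^{(\varepsilon)})/\varepsilon$ is a function of $Y^{(\varepsilon)}$. As $\varepsilon\downarrow0$, this function converges locally uniformly on $(0,\infty)^V$ to the map $y\mapsto z$ given by
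\[
z_v=y_v+\sum_{w\in\ch^\pi(v)}\frac{b_{v,w}^2}{y_w}.
\]
The $y_v$ are the pivots of Gaussian elimination of $C+\operatorname{diag}(z)$ in the order $\pi$, as in \cite{MW04}. So this map is a bijection of $(0,\infty)^V$ onto the set where the matrix is positive definite, and the determinant of the matrix is $\prod_vy_v$. The Jacobian of the map is $1$. Finally, $\langle a,z\rangle$ is the sum of the terms $a_vy_v+a_pb_{p,v}^2/y_v$, with the second summand omitted at the root. Hence the image of $Y$ has the density \eqref{e:gig}.
\end{proof}

\end{document}
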